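\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\A{\mathcal A}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\RR{\mathcal R}
\def\SI{\mathcal S}
\def\R{\mathbb R}
\def\Mbar{\overline{M}}
\def\eps{\varepsilon}
\def\cu{\textup{cu}}
\def\cell{\textup{cell}}

\begin{document}
\title[Polycylindrical ends and geometric corners]{Elliptic boundary problems on manifolds with polycylindrical ends and geometric corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Fredholm property of Shapiro-Lopatinsky elliptic boundary value problems on manifolds with polycylindrical ends whose boundary has corners of arbitrary codimension. The corners may extend to infinity, and the coefficients may be singular along them. With a suitable normalization of the weights, one criterion is necessary and sufficient in all weighted $L^p$-Sobolev spaces, $1<p<\infty$, and in weighted H\"older spaces. The Fredholm weights form an open set with convex components. On each component the kernel and the index are constant and elliptic regularity holds.
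\end{abstract}

\subjclass[2020]{Primary: 58J32; Secondary: 35J58, 35B53, 47A53}
\keywords{Boundary value problems, polycylindrical ends, manifolds with corners, weighted Sobolev spaces, Liouville theorems}

\maketitle

\section{Introduction}

\noindent
We study solvability and regularity for elliptic boundary value problems on manifolds that are noncompact and have a nonsmooth boundary. The ends are polycylindrical, and the faces of the boundary meet in corners of any codimension.

On a compact manifold with smooth boundary the theory is governed by the principal symbol and the boundary symbol \cite{ADN,BdM}. Krainer \cite{Kr} extended it to polycylindrical ends. He compactifies to a manifold with corners whose hypersurfaces are either \emph{singular}, representing infinity, or \emph{regular}, carrying boundary conditions. His main result \cite[Theorem 2.24]{Kr} says that a Shapiro-Lopatinsky elliptic problem with invertible conormal symbols is Fredholm in $L^2$-based cusp Sobolev spaces with power weights, and that its null solutions vanish to infinite order at infinity. The regular hypersurfaces are required to be disjoint. The case where they meet in \emph{geometric corners} is described there as an open problem.

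Bohlen \cite{Bo} extended the sufficient $L^2$-criterion to Lie manifolds with boundary, under hypotheses on an integrating groupoid. Necessary and sufficient conditions were obtained by Carvalho, Nistor and Qiao \cite{CNQ} for large classes of manifolds without boundary, and by Lopes and Schrohe \cite{LS} for boundary problems in $L^p$ on conic manifolds. Regularity in bounded geometry is treated in \cite{GN}.

For compact domains with corners, the theory goes back to Kondratyev \cite{Ko}. The $L^2$-theory for intersecting edges is due to Maz'ya and Plamenevskii \cite{MP1}; see also \cite{Da,NP}, and \cite{BMNZ} for second order problems on $n$-dimensional polyhedra. Results in $L^p$ and H\"older spaces are available for smooth edges and for three-dimensional polyhedra \cite{MP2,MR}. Parametrices for iterated edge operators of depth two are used in \cite{FMM}, where a fuller treatment is announced. We know of no $L^p$-criterion for general boundary problems at corners of arbitrary codimension, even in the compact case.

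Our main results are Theorems \ref{main} and \ref{weights}. We drop the disjointness hypothesis, and prove that a Shapiro-Lopatinsky elliptic problem is Fredholm \emph{if and only if} the following objects are invertible on $L^2$-based spaces:
\begin{itemize}
\item at each geometric corner, the model problems on wedges;
\item at each singular hypersurface, the conormal symbol, which is now a family of problems on a manifold with geometric corners.
\end{itemize}
The same condition decides the Fredholm property for every $1<p<\infty$ and in H\"older spaces, and it is equivalent to a set of Liouville theorems. We allow exponential weights at infinity, and show that the components of the set of Fredholm weights are convex. In the setting of \cite{Kr} this gives the converse of the Fredholm theorem, its extension to all $p$, and exponential decay of null solutions.

The proof uses several known ideas: the conformal change that sends corners to infinity \cite{AIN}, limit operators \cite{RRS,Vo}, estimates by scaling \cite{Si}, Agmon's Lipschitz weights \cite{Ag}, and small changes of the exponent in the spirit of \cite{Sh}. After the conformal change, volumes grow exponentially along the corners, so independence of $p$ does not follow from the usual summation argument. We obtain it from the choice of the measure \eqref{measure} and a convolution along the corner, inside an induction on the codimension.

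We do not construct a pseudodifferential calculus, and we impose no additional trace or potential conditions along the corners. Some problems need such conditions, see Remark \ref{examples}.

Section \ref{sec-results} introduces the operators and spaces and derives the main theorems from the estimates of Section \ref{sec-estimates}.

\section{Manifolds with geometric corners and elliptic boundary value problems}\label{sec-results}

\subsection{The geometry}

Let $\Mbar$ be a compact $n$-dimensional manifold with corners as in \cite[Definition 2.1]{Kr}, with boundary hypersurfaces $H_i=\{x_i=0\}$. We allow some $H_i$ to be empty. Divide the indices in any way into a regular set $\RR$ and a singular set $\SI$. For $z\in\Mbar$ let $I(z)\subset\RR$ and $J(z)\subset\SI$ be the sets of indices with $x_i(z)=0$, and put
$$
\Sigma=\{z:\ |I(z)|\ge2\},\qquad Z=\{z\in\Mbar\setminus\Sigma:\ J(z)=\emptyset\}.
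$$
Then $Z$ is a manifold with smooth boundary. Set $t_j=-1/x_j$ for $j\in\SI$. Near $z\in\Mbar$ we use coordinates $(x,y)$ on $Z$, where $x=(x_i)_{i\in I(z)}$, and $y$ consists of the $t_j$, $j\in J(z)$, and smooth coordinates along the corner. We fix a cusp metric $g_\cu$, that is, a metric whose matrix in these coordinates is smooth and positive definite on $\Mbar$.

The letter $I$ always denotes a subset of $\RR$ with at least two elements, and $x_I=(x_i)_{i\in I}$. Define
\begin{equation}\label{measure}
\begin{gathered}
r=\Bigl(\sum_{|I|=2}|x_I|^{-2}\Bigr)^{-1/2},\qquad \nu=\prod_I|x_I|^{(-1)^{|I|+1}|I|},\\
g=r^{-2}g_\cu,\qquad d\mu=\nu\,d\mathrm{vol}_{g_\cu},
\end{gathered}
\end{equation}
with $r=\nu=1$ if $|\RR|<2$. Let $\rho_1\le\rho_2\le\cdots$ be the numbers $x_i$, $i\in\RR$, in increasing order. Since $|x_I|\asymp\max_{i\in I}x_i$, the binomial theorem gives
$$
r\asymp\rho_2,\qquad \nu\asymp\rho_2^{-2}\rho_3^{-1}\rho_4^{-1}\cdots.
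$$
Hence $\nu$ is bounded below, and $r^\eps\nu$ is integrable on bounded coordinate sets for every $\eps>0$.

For small $c$, a coordinate ball of radius $c\,r(z)$ about $z\in Z$ meets at most one face. The \emph{rescaled charts} $\zeta\mapsto z+r(z)\zeta$, $|\zeta|<c$, show that $(Z,g)$ is complete and of bounded geometry. A function is \emph{uniformly smooth} if it is bounded with all derivatives in these charts.

There are two kinds of model spaces.
\begin{itemize}
\item The \emph{wedge} $W_I$ is the set of $(x,y)\in[0,\infty)^I\times\R^b$, $b=n-|I|$, for which at most one $x_i$ vanishes. We use \eqref{measure} with a frozen $g_\cu$ and with subsets of $I$ only. Dilations and translations in $y$ are then isometries, and $\nu\,dx$ is dilation invariant.
\item For $J\subset\SI$, the face $H_J=\bigcap_{j\in J}H_j$ is again a manifold with corners. Let $Z_J$ be the analogue of $Z$ for it. The \emph{cylinder} is $Z^J=\R^J\times Z_J$, with the limits of the structures \eqref{measure}. A product neighborhood of $H_J$ compatible with the defining functions identifies the part of $Z$ near $H_J$ with a part of $Z^J$. We put $Z^\emptyset=Z$.
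\end{itemize}

\subsection{Operators and Sobolev spaces}

Let $\widetilde M$ be the closure of the image of $Z$ under $z\mapsto\bigl(z,(x_I/|x_I|)_I\bigr)\in\Mbar\times\prod_IS^{|I|-1}$. A coefficient is \emph{admissible} if it is uniformly smooth and extends continuously to $\widetilde M$. Smooth functions on $\Mbar$ are admissible. So are $r$, $x_i/|x_I|$ for $i\in I$, and $r/|x_I|$. For the last, note that $|x_I|/|x_{I'}|\in[0,\infty]$ is a continuous function of the direction of $x_{I\cup I'}$.

We consider problems $\A=(A,T_1,\dots,T_\ell)$ acting on sections of vector bundles over $\Mbar$, which we omit from the notation. Here
$$
A=\sum_{|\alpha|\le m}c_\alpha\,r^{|\alpha|}D^\alpha
$$
has admissible coefficients. Each $T_l$ is an operator of the same form, of order $m_l$, followed by restriction to one regular hypersurface. A cusp boundary problem with smooth coefficients takes this form when its rows are multiplied by $r^m$ and $r^{m_l}$.

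\begin{definition}
Freeze the principal part of $A$ at points of $Z$, and that of $\A$ at points of $\partial Z$, in the rescaled charts. We call $\A$ \emph{Shapiro-Lopatinsky elliptic} if the resulting operators and all their limits have bijective principal symbol and bijective boundary symbol.
\end{definition}

For smooth coefficients this means cusp-ellipticity together with condition i) of \cite[Definition 2.22]{Kr} on each closed regular hypersurface. We assume it from now on.

Put $\bar m=\max\{m,m_1+1,\dots,m_\ell+1\}$. A pair $(s,p)$ is \emph{allowed} if $1<p<\infty$ and $s>\bar m-1+1/p$, or if $p=\infty$ and $s>\bar m$ is not an integer. Fix $\psi\in C_0^\infty(\{|\zeta|<c\})$ equal to one near zero, and a finite atlas. The \emph{local norm} $[u]_{s,p}(z)$ is the norm of $\psi(\zeta)u(z+r(z)\zeta)$ in the Bessel potential space $H^s_p$, or in $C^s$ if $p=\infty$. For data $f=(f_0,\dots,f_\ell)$ we define $[f]_{s,p}$ in the same way, using
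$$
H^{s-m}_p\oplus\bigoplus_lB^{s-m_l-1/p}_{p,p},\qquad\text{respectively}\qquad C^{s-m}\oplus\bigoplus_lC^{s-m_l}.
$$

\begin{definition}
$V^{s,p}$ and $Y^{s,p}$ are the spaces of sections and of data whose local norm belongs to $L^p(\mu)$. A \emph{weight} is a function
$$
w=\prod_{j\in\SI}x_j^{a_j}e^{-\beta_j/x_j}\prod_I|x_I|^{\gamma_I},\qquad a_j,\beta_j,\gamma_I\in\R .
$$
\end{definition}

For integer $s$, the norm of $V^{s,p}$ is equivalent to $\sum_{|\alpha|\le s}\|r^{|\alpha|}D^\alpha u\|_{L^p(\mu)}$, so the $wV^{s,p}$ are Kondratyev spaces. If $\Sigma=\emptyset$, then $V^{s,2}$ is the cusp Sobolev space $H^s_\cu$, and the allowed range of $s$ is that of \cite{Kr}. The problem $\A_w=w^{-1}\A w$ has admissible coefficients and the same principal parts as $\A$.

The \emph{transpose} $\A'$ is taken with respect to $\mu$ in the interior and $r\nu$ times the $g_\cu$-surface measure on the boundary. In the rescaled chart at $z$, both densities are $(r^n\nu)(z)$ times uniformly smooth densities that are bounded below.

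Fix $s_*=\bar m+1$, and write $[\,\cdot\,]=[\,\cdot\,]_{s_*,2}$. The transpose acts between the duals of the corresponding local spaces. There we write $[\,\cdot\,]$ for the dual norms in the rescaled charts. A \emph{bounded null solution} of $\A$ or $\A'$ is a null solution with $\sup[u]<\infty$. An operator has the \emph{Liouville property} if its only bounded null solution is zero.

\subsection{Elliptic boundary problems}

Let $z\in\Sigma$ and $I=I(z)$. In the coefficients of $\A$, freeze the variable in $\Mbar$ at $z$, keep the dependence on the directions $x_{I'}/|x_{I'}|$ with $I'\subset I$, and keep the boundary conditions on the faces $H_i$, $i\in I$. This gives a problem $\A_z$ on $W_I$ that commutes with dilations and with translations in $y$. It can be frozen again at any point of the closed wedge where $x\ne0$ and at least two $x_i$ vanish. The problems obtained in finitely many such steps are the \emph{corner models} of $\A$.

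For $\emptyset\ne J\subset\SI$, restriction of the coefficients to $H_J$ gives the \emph{cylinder model} $\A_J$ on $Z^J$, which commutes with translations in $t_J$. The \emph{conormal symbol}
$$
N_J(\A)(\tau)=e^{-it_J\cdot\tau}\A_J\,e^{it_J\cdot\tau},\qquad\tau\in\R^J,
$$
acts on sections independent of $t_J$. It is a problem with admissible coefficients on $H_J$, polynomial in $\tau$. All models and conormal symbols are Shapiro-Lopatinsky elliptic.

\begin{definition}\label{elliptic}
$\A$ is \emph{$w$-elliptic} if the following are invertible from $V^{s_*,2}$ to $Y^{s_*,2}$:
\begin{enumerate}[i)]
\item every corner model of $\A_w$;
\item $N_{\{j\}}(\A_w)(\tau)$, for every $j\in\SI$ and $\tau\in\R$.
\end{enumerate}
\end{definition}

For $\Sigma=\emptyset$ and $w=1$ this is the ellipticity of \cite[Definition 2.22]{Kr}. After Fourier transformation in $y$, condition i) corresponds to the condition on edge symbols in \cite{MP1}.

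\begin{theorem}\label{main}
Let $\A$ be Shapiro-Lopatinsky elliptic and let $w$ be a weight. The following are equivalent.
\begin{enumerate}[(a)]
\item $\A:wV^{s,p}\to wY^{s,p}$ is Fredholm for one allowed pair $(s,p)$.
\item It is Fredholm for every allowed pair.
\item $\A$ is $w$-elliptic.
\item The corner models of $\A_w$, their transposes, and all $N_J(\A_w)(\tau)$, $\emptyset\ne J\subset\SI$, $\tau\in\R^J$, have the Liouville property.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\A$ by $\A_w$, we may take $w=1$. By Lemma \ref{transfer} and Corollary \ref{Fredholm}, each of (a) and (b) is equivalent to the Liouville property of all corner and cylinder models of $\A$ and $\A'$.

A corner model is invertible on $V^{s_*,2}$ if and only if it and its transpose are bounded below on the $L^2$-based spaces. By Lemma \ref{Agmon} it suffices to test this on compactly supported sections. Propositions \ref{coerciveLiouville} and \ref{Liouvillecoercive} therefore show that i) in Definition \ref{elliptic} is equivalent to the Liouville property of all corner models and their transposes. Given this, Proposition \ref{conormal} shows that the conditions at infinity are equivalent as well.
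\end{proof}

\begin{theorem}\label{weights}
Whether $\A$ is $w$-elliptic does not depend on the exponents $a_j$. The set $\Omega$ of parameters $(\beta,\gamma)$ for which it is $w$-elliptic is open, and its connected components are convex.

Let $w_0,w_1$ have parameters in the same component, and let $(s_0,p_0)$ and $(s_1,p_1)$ be allowed. Then
$$
u\in w_0V^{s_0,p_0},\quad \A u\in w_1Y^{s_1,p_1}\quad\Longrightarrow\quad u\in w_1V^{s_1,p_1},
$$
and the two realizations of $\A$ have the same kernel and the same index. Elements of this kernel satisfy $|D^\alpha u|\le C_{\alpha,w}\,w\,r^{-|\alpha|}$ for all $\alpha$ and all $w$ with parameters in the component.
\end{theorem}

\begin{proof}
The factor $x_j^{a_j}$ defines the same spaces as $(R+1/x_j)^{-a_j}$, for any $R>0$. Conjugation by the latter changes an operator by $O(1/R)$ in norm. Since the Fredholm property is open, it does not depend on $a_j$.

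Take $a=0$ and allow complex $\omega=(\beta,\gamma)$. The operator $\A_w:V^{s_*,2}\to Y^{s_*,2}$ is a polynomial in $\omega$, so $\Omega$ is open. For imaginary $\omega$, multiplication by $w$ is an automorphism of both spaces. Thus $\A_w$ is Fredholm on the tube over any component $\Omega_0$. Its inverse modulo compact operators is holomorphic there, with values in the Banach space of bounded operators modulo compact ones.

By Bochner's theorem, a holomorphic function on a connected open tube extends to the convex hull \cite[Theorem 2.5.10]{Ho}. The same holds for Banach space valued functions \cite{Bog}. The extension is still a two-sided inverse modulo compact operators, by the identity theorem. Hence the convex hull of $\Omega_0$ lies in $\Omega$, and so equals $\Omega_0$.

Now let $f=\A u$. With the operators of Proposition \ref{parametrix} we have $u=\PP f+u'$, where $u'=G_0u$, $\A u'=G_1f$, and $\PP f\in w_1V^{s_1,p_1}$. Moreover $[u']/w_0\in L^{p_0}(\mu)$ and $[\A u']/w_1\in L^{p_1}(\mu)$. By convexity, Proposition \ref{regularity} applies and gives $[u']/w_1\in L^{p_1}(\mu)$. Therefore $u'=\PP G_1f+G_0u'\in w_1V^{s_1,p_1}$.

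This proves the regularity statement and the equality of the kernels. The pointwise bound is the case $p_1=\infty$. Proposition \ref{regularity} also applies to $\A'$ with the weights $w_0^{-1},w_1^{-1}$. By Corollary \ref{Fredholm} and Lemma \ref{transfer}, the cokernels have the same dimension.
\end{proof}

In particular, if a problem is elliptic in the sense of \cite{Kr}, then $0\in\Omega$, and its null solutions are $O\bigl(\exp(-\eps\sum_{j\in\SI}1/x_j)\bigr)$ for some $\eps>0$.

\begin{remark}\label{examples}
Consider the Dirichlet problem for a strongly elliptic cusp system of order $2\kappa$ with smooth coefficients, and take
$$
\gamma_I=(-1)^{|I|}\bigl(\kappa(|I|-1)-|I|/2\bigr).
$$
Then $\prod_I|x_I|^{\gamma_I}\asymp r^\kappa\nu^{1/2}$, so the weighted $L^2$-norm on a wedge is $\|r^{-\kappa}u\|_{L^2(dx\,dy)}$. Condition i) of Definition \ref{elliptic} is then the classical consequence of Hardy's inequality, the Lax-Milgram lemma and local regularity. Theorem \ref{main} carries this energy information over to all $p$ and to H\"older spaces, in every codimension.

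In contrast, consider the Neumann Laplacian on $[0,\infty)^2\times\R$ with $w=r^\gamma$. The function $1$ violates (d) for $\gamma=0$. The function $e^{iy}K_0(|x|)$, with $K_0$ the Macdonald function, violates it for $\gamma<0$. Together with its boundary values it violates the transposed condition for $\gamma>0$. By Theorem \ref{main}, a problem with this corner model is not Fredholm in any of our spaces. Realizations with additional conditions along the edge are not treated here.
\end{remark}

\section{A priori estimates and Liouville theorems}\label{sec-estimates}

In this section $X$ is $Z$, a cylinder or a wedge. The operator $\LL$ is $\A$, a model of $\A$, or the transpose of one of these. We proceed as follows.
\begin{itemize}
\item Sections \ref{sub-local} and \ref{sub-weighted} collect local and weighted estimates.
\item Section \ref{sub-wedge} treats wedges, by induction on the codimension.
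\item Sections \ref{sub-global} and \ref{sub-conormal} treat the whole manifold and the conormal symbols.
\end{itemize}

\subsection{Local estimates}\label{sub-local}

Let $\|\cdot\|_q$ be the norm of $L^q(\mu)$, $1\le q\le\infty$. Let $d$ be the $g$-distance to a base point, chosen in each component of $X$. Lipschitz constants refer to $g$.

For $h\ge0$, let $h^*(z)$ be the integral of $h$ with respect to $g$-volume over a ball of fixed radius about $z$. The radius may increase from one occurrence to the next. Since $\log(r^n\nu)$ is Lipschitz, $\|h^*\|_q\le C\|h\|_q$ with $C$ independent of $q$.

We quote the following from the classical theory.

\begin{proposition}\label{parametrix}
There is an operator $\PP$ such that, with $G_0=1-\PP\A$ and $G_1=1-\A\PP$,
$$
[\PP f]_{s,p}\le C[f]_{s,p}^*,\qquad [G_0u]_{s',p'}\le C[u]_{s,p}^*,\qquad[G_1f]_{s',p'}\le C[f]_{s,p}^*
$$
for all allowed pairs $(s,p)$ and $(s',p')$. The same holds for every model of $\A$.
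\end{proposition}

Indeed, in the rescaled charts the problems are uniformly elliptic and their coefficients are bounded in $C^\infty$. Their Boutet de Monvel parametrices \cite{BdM,GK} therefore have uniformly bounded symbol seminorms, and $\PP$ is obtained by patching these with a uniform partition of unity. The mapping properties in $H^s_p$ and $C^s$ are those of \cite{Gr,Jo}. In dimensions zero and one the statement is elementary.

For sections in the domain of $\LL$, let $[u]_-$ be the local norm with one derivative less. This means $s_*-1$ for $\A$, and the dual of the data norm with index $s_*+1$ for $\A'$. The norm $[\,\cdot\,]_-$ is locally compact relative to $[\,\cdot\,]$, and
\begin{equation}\label{local}
[u]\le C[u]^*,\qquad[\LL u]\le C[u]^*,\qquad[u]\le C\bigl([\LL u]^*+[u]_-^*\bigr).
\end{equation}
The first inequality holds for all local norms, by a partition of unity. The third follows from $1=\PP\A+G_0$, respectively $1=\PP'\A'+G_1'$.

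Suppose the derivatives of a function $\chi$ of orders $1,\dots,M$ in the rescaled charts are at most $h(z)$ on a ball of fixed radius about $z$, where $M$ is large and fixed. Then
\begin{equation}\label{commutator}
[\LL(\chi u)-\chi\LL u]\le Ch\,[u]_-^* .
\end{equation}
For $\A$ this holds because the commutator has lower order. For $\A'$ it is the transpose of that statement with $s_*$ replaced by $s_*+1$. In the same way, if $\partial$ is a derivative in $y$ on a wedge or in $t_J$ on a cylinder, then
\begin{equation}\label{tangential}
r\,[\partial u]_-\le C[u]^* .
\end{equation}

Let $E^q$ and $F^q$ be the spaces of sections in the domain and in the target of $\LL$ with $[\,\cdot\,]\in L^q(\mu)$. They are retracts of weighted $\ell^q$-sums of Hilbert spaces. Hence, for $q<\infty$, the Banach adjoint of $\A:E^q\to F^q$ is $\A':E^{q'}\to F^{q'}$, where $1/q+1/q'=1$. The same holds with $\A$ and $\A'$ interchanged.

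\begin{lemma}\label{transfer}
For allowed $(s,p)$, the operators $\A:V^{s,p}\to Y^{s,p}$ and $\A:E^p\to F^p$ have the same kernel and isomorphic algebraic cokernels.
\end{lemma}

\begin{proof}
Let $V^\infty$ and $Y^\infty$ consist of the elements all of whose allowed local norms lie in $L^p(\mu)$. Null solutions satisfy $u=G_0u$, so both kernels equal the kernel on $V^\infty$. The natural map $Y^\infty/\A V^\infty\to Y^{s,p}/\A V^{s,p}$ is onto, because $f=\A\PP f+G_1f$. It is injective, because $\A u\in Y^\infty$ implies $u=\PP\A u+G_0u\in V^\infty$. The same argument applies to $F^p/\A E^p$.
\end{proof}

\subsection{Weighted estimates}\label{sub-weighted}

On $Z$ and on cylinders put $t=(t_j)_{j\in\SI}$ and $\sigma=r$. On wedges put $t=\log|x|$ and $\sigma=r/|x|$. In both cases $t$ and $\log\sigma$ are Lipschitz, and $\sigma$ is bounded.

The \emph{cells} $Q_j$ are the preimages under $t$ of the half-open unit lattice cubes, indexed by lattice points $j$. Set $\|h\|_{q,\cell}=\sup_j\|1_{Q_j}h\|_q$. For $\|\cdot\|=\|\cdot\|_q$ or $\|\cdot\|_{q,\cell}$ and a Borel set $K\subset X$, we consider the estimate
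\begin{equation}\label{estimate}
\|[u]\|\le C_0\bigl(\|[\LL u]\|+\|1_K[u]\|\bigr)\qquad\text{for all compactly supported }u.
\end{equation}
We call $\LL$ \emph{$q$-coercive} if this holds for $\|\cdot\|_q$ with $K=\emptyset$. We call it \emph{uniformly coercive} if this is so for all $q\in[1,\infty]$ with a single constant.

\begin{lemma}\label{Agmon}
Assume \eqref{estimate}. There are $\delta,C>0$, depending on $C_0$ but not on $q$ or $K$, such that
$$
\|e^\phi[u]\|\le C\bigl(\|e^\phi[\LL u]\|+\|1_Ke^\phi[u]\|\bigr)
$$
for every $\delta$-Lipschitz $\phi$ and every $u$ with $\|e^{-\delta d}[u]\|<\infty$. Moreover, \eqref{estimate} for one of the norms $\|\cdot\|_q$, $\|\cdot\|_{q,\cell}$ implies it for the other, with the same $K$ and with a constant independent of $q$.
\end{lemma}

\begin{proof}
Put $\phi_k=\min\{\phi,k-\delta d\}$, so that $\|e^{\phi_k}[u]\|<\infty$. A uniform partition of unity gives a smooth $\tilde\phi_k=\phi_k+O(\delta)$ whose derivatives of positive order are $O(\delta)$. It also gives compactly supported cut-offs $\chi_R$, equal to one on $\{d\le R\}$, with derivatives $O(1/R)$.

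Apply \eqref{estimate} to $\chi_Re^{\tilde\phi_k}u$. By \eqref{commutator}, the commutator contributes at most $C(\delta+1/R)\|e^{\phi_k}[u]\|$. Let $R\to\infty$, absorb this term for small $\delta$, and then let $k\to\infty$. This proves the first claim.

Let $U_j$ be the $L^q$-norm of $[u]$ on $Q_j$, and $B_j$ that of $[\LL u]+1_K[u]$. With either norm, the choice $\phi=-\delta'|t-j|$ with small $\delta'$ gives
$$
U_j\le C\sum_{j'}e^{-\delta'|j-j'|}B_{j'}.
$$
Young's inequality in $\ell^q$ or in $\ell^\infty$ proves the second claim.
\end{proof}

The \emph{corner points} of $X$ are the points at which we defined a frozen model: those of $\Sigma$, of $\Sigma\cap H_J$, or of the closed wedge with $x\ne0$ and at least two vanishing $x_i$. On cylinders and wedges, their neighborhoods are understood to be invariant under the translations in $t_J$ or $y$.

\begin{lemma}\label{freezing}
Let $z$ be a corner point. Then $\LL_z$ is $q$-coercive if and only if $\LL$ is $q$-coercive on sections supported in some neighborhood of $z$. If $\LL_z$ is uniformly coercive, then the neighborhood and the constant can be chosen independently of $q$.
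\end{lemma}

\begin{proof}
Near $z$, the quotient of the functions $r$ on $X$ and on the wedge tends to one, and the quotients of the densities tend to a common positive constant. The coefficients of $\A-\A_z$ tend to zero. All these quantities are uniformly smooth, so by interpolation their derivatives in the rescaled charts also tend to zero.

Thus the norms on $X$ and on the wedge are equivalent near $z$, and $[(\LL-\LL_z)u]\le o(1)[u]^*$ as the neighborhood shrinks. Coercivity near $z$ is therefore the same for $\LL$ and for $\LL_z$.

Finally, a dilation and a translation move any compactly supported section on the wedge into a given neighborhood of $z$. They commute with $\LL_z$ and multiply both sides of the estimate by the same factor.
\end{proof}

\begin{lemma}\label{core}
Suppose that $\LL_z$ is uniformly coercive for every corner point $z$ of $X$.
\begin{enumerate}[i)]
\item There are $c,C>0$ such that, for all $q$, both norms, and all $u$ with $\|[u]\|<\infty$,
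$$
\|[u]\|\le C\bigl(\|[\LL u]\|+\|1_{\{\sigma\ge c\}}[u]_-\|\bigr).
$$
\item There is $\eps>0$ such that a null solution $v$ is bounded if
$$
\sup_j\int_{Q_j}\sigma^\eps[v]\,d\mu<\infty
$$
in the case of $Z$ or a cylinder, or if
$$
\sup_{j,y_0}\,e^{-jb}\int_{Q_j\cap\{|y-y_0|\le e^j\}}\sigma^\eps[v]\,d\mu<\infty
$$
in the case of a wedge.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Cover the corner points of the compact space $\Mbar$ or $H_J$ by finitely many neighborhoods from Lemma \ref{freezing}. Add one open set on which $\sigma$ is bounded below, and choose a subordinate smooth partition of unity. On a wedge, do this on an annulus in $x$ and use its dyadic dilates. In each case the cut-offs have bounded overlap, and their derivatives in the rescaled charts are $O(\sigma)$.

Taking the $\ell^q$-sum of the local estimates and using \eqref{commutator}, we get
$$
\|[u]\|_q\le C\bigl(\|[\LL u]\|_q+\|\sigma[u]\|_q\bigr)
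$$
for compactly supported $u$. Absorbing the part where $\sigma$ is small gives \eqref{estimate} with $K=\{\sigma\ge c\}$, uniformly in $q$. Now apply Lemma \ref{Agmon}, and then the last inequality in \eqref{local}, decreasing $c$.

ii) On $Z$ or a cylinder let $\Omega_R=\{|t-j|\le R\}$. The constants below will not depend on $j$. On a wedge we may dilate and translate, so let $\Omega_R=\{|t|\le R,\ |y|\le R\}$. It suffices to bound $[v]$ on $\Omega_1$ by $C\|1_{\Omega_R}\sigma^\eps[v]\|_1$ for some fixed $R$.

Take $\delta$ from Lemma \ref{Agmon} for $K=\{\sigma\ge c\}$, and choose $\eps<1/2$ so that $\eps\log\sigma$ is $\delta$-Lipschitz. Then $e^{-\delta d}\le C\sigma^\eps$. Let $\chi$ be a smooth cut-off in $t$, or in $(t,y)$, that equals one on a fixed $g$-neighborhood of $\Omega_R$. Its derivatives are $O(\sigma)$. Lemma \ref{Agmon}, applied to $\chi v$ with $e^\phi=\sigma^{-\eps}$, gives
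$$
\|1_{\Omega_R}\sigma^{-\eps}[v]\|_q\le C\|1_{\Omega_{R'}}\sigma^\eps[v]\|_q
$$
for some $R'>R$, whenever the right side is finite. Here we used $\sigma^{1-\eps}\le C\sigma^\eps$.

Unit balls centered in $\Omega_R$ have $\mu$-measure at least $c\sigma^n$. So \eqref{local} and H\"older's inequality bound $\sigma^{n/q-\eps}[v]$ on $\Omega_R$ by the same right side, with a larger $R'$. Interpolating between this bound and the previous one yields
$$
\|1_{\Omega_R}[v]\|_{\tilde q}\le C\|1_{\Omega_{R'}}\sigma^\eps[v]\|_q\qquad\text{if }0\le1/q-1/\tilde q\le\eps/n.
$$
Finitely many such steps lead from $q=1$ to $q=\infty$.
\end{proof}

\subsection{The model problems}\label{sub-wedge}

\begin{proposition}\label{coerciveLiouville}
If a corner or cylinder model $\LL$ is $q$-coercive for one $q\in[1,\infty]$, then it has the Liouville property.
\end{proposition}

\begin{proof}
Let $\LL v=0$ and $[v]\le1$, and take $\delta$ from Lemma \ref{Agmon}. On a cylinder, $e^{-\delta d}\le Cr^\eps e^{-\eps|t|}\in L^q(\mu)$ for small $\eps>0$. So that lemma gives $v=0$.

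On a wedge we may mollify $v$ in $y$, and thus assume that every $\partial_y^\alpha v$ is a bounded null solution. Choose $\eps<1/2$ so that $\eps\log r$ and $\eps\log|x|$ are $\delta$-Lipschitz, and put $B_R=\{|x|+|y|\le R\}$.

A cut-off $\chi\in C_0^\infty(\R^n)$ has derivatives $O(r)$ in the rescaled charts, and $r^\eps1_{B_R}\in L^q(\mu)$. We can therefore apply Lemma \ref{Agmon} to $\chi\partial_y^\alpha v$ with $e^\phi=|x|^{-\eps}$. With \eqref{commutator} this gives
$$
\bigl\|1_{B_R}|x|^{-\eps}[\partial_y^\alpha v]\bigr\|_q\le C\bigl\|1_{B_{R'}}|x|^{-\eps}r\,[\partial_y^\alpha v]_-\bigr\|_q .
$$
For $\alpha=0$ the right side is at most $C\|1_{B_{R'}}r^{1-\eps}\|_q<\infty$. For $\alpha\ne0$, \eqref{tangential} bounds it by an expression like the left side, with one derivative less and a larger radius. By induction, the left side is bounded by a constant that depends on $\alpha$ and $R$ but not on $v$.

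The Sobolev embedding in $y$ for Hilbert space valued functions gives
$$
[v](x,0)\le C\sum_{|\alpha|\le b}\int_{|y|\le1}[\partial_y^\alpha v](x,y)\,dy.
$$
Hence $\bigl\||x|^{-\eps}[v](x,0)\bigr\|_{L^q(|x|<1,\,\nu dx)}\le C$, with $C$ independent of $v$. Apply this to $v(R\,\cdot)$. Since $\nu\,dx$ is dilation invariant,
$$
\bigl\||x|^{-\eps}[v](x,0)\bigr\|_{L^q(|x|<R,\,\nu dx)}\le CR^{-\eps}.
$$
Letting $R\to\infty$ gives $[v](x,0)=0$. By translation invariance, $v=0$.
\end{proof}

\begin{proposition}\label{Liouvillecoercive}
Let $\LL$ be a corner model on $W_I$. If $\LL$ and all models obtained from it by freezing have the Liouville property, then $\LL$ is uniformly coercive.
\end{proposition}

\begin{proof}
We use induction on $|I|$. If $|I|=2$, there are no corner points. In general, the induction hypothesis allows us to use Lemma \ref{core}.

Suppose the assertion fails. By Lemma \ref{Agmon} there are exponents $q_k$ and compactly supported $u_k$ with
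$$
\|[u_k]\|_{q_k,\cell}=1,\qquad\|[\LL u_k]\|_{q_k,\cell}\to0.
$$
By Lemma \ref{core} i), the $L^{q_k}$-norm of $1_{\{\sigma\ge c\}}[u_k]_-$ on some cell is at least a fixed $c_1>0$. Dilation by a power of $e$ permutes the cells and multiplies their norms by a common factor. After renormalizing, we may thus assume that this cell is $Q_0$.

The set $\Gamma=\{x:1\le|x|\le e,\ \sigma\ge c\}$ is compact. We use local compactness and approximation by operators of finite rank. There is a compact $K\subset W_I$, and for each $\eta>0$ there are finitely many continuous, compactly supported functionals $\theta_i$, such that
$$
\sup_{x\in\Gamma}[u]_-(x,0)\le\eta\int_K[u]\,d\mu+\sum_i|\theta_i(u)|.
$$
Apply this to the translates $u_k^{y'}(x,y)=u_k(x,y+y')$, and take $L^{q_k}$-norms in $y'$. The first term on the right contributes $O(\eta)$. Fix a small $\eta$. Along a subsequence, one functional $\theta$ then satisfies $\|\theta(u_k^{y'})\|_{L^{q_k}(dy')}\ge2c_2>0$.

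Choose $\varphi_k\in C_0^\infty(\R^b)$ with $\|\varphi_k\|_{L^{q_k'}}\le1$ such that
$$
v_k=\int\varphi_k(y')\,u_k^{y'}\,dy'\qquad\text{satisfies}\qquad|\theta(v_k)|\ge c_2.
$$
If $b=0$, take $v_k=u_k$. By H\"older's inequality,
$$
[v_k](x,y)\le h_k(x):=\bigl\|[u_k](x,\cdot)\bigr\|_{L^{q_k}(\R^b)},
$$
and $h_k$ has norm at most one in $L^{q_k}(\nu\,dx)$ on every shell $e^j\le|x|<e^{j+1}$. The same holds for $[\LL v_k]$, with a bound that tends to zero.

By \eqref{local}, $[v_k]$ is locally uniformly bounded and $[\LL v_k]\to0$ locally uniformly. A subsequence of $v_k$ converges locally weakly to a null solution $v$, and $\theta(v)\ne0$.

Take $\eps$ from Lemma \ref{core} ii). The integral of $\sigma^\eps\nu\,dx$ over a shell is finite and independent of $j$. So H\"older's inequality gives $\int_{\text{shell}}\sigma^\eps h_k\,\nu\,dx\le C$, uniformly in $j$ and $k$. Since $[v]\le\liminf[v_k]$, Fatou's lemma shows that $v$ satisfies the hypothesis of Lemma \ref{core} ii). Thus $v$ is bounded and nonzero, which contradicts the Liouville property.
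\end{proof}

\subsection{The full problem on $\Mbar$}\label{sub-global}

\begin{theorem}\label{semiFredholm}
Let $\LL=\A$ or $\LL=\A'$ on $Z$. The following are equivalent.
\begin{enumerate}[i)]
\item For one $q\in[1,\infty]$, $\LL:E^q\to F^q$ has finite dimensional kernel and closed range.
\item All corner and cylinder models of $\LL$ have the Liouville property.
\item There is a compact $K\subset Z$ such that \eqref{estimate} holds for all $\|\cdot\|_q$ with a single constant.
\end{enumerate}
In this case i) holds for every $q$.
\end{theorem}

\begin{proof}
Assume iii). By Lemma \ref{Agmon} the estimate holds on all of $E^q$. By \eqref{local} its last term can be replaced by $\|1_{K'}[u]_-\|_q$ with $K'$ compact. This seminorm is compact on $E^q$, so i) holds for every $q$.

Assume i). Choose a compact $K$ such that $\|1_K[v]\|_q$ is a norm on the kernel. Each $u$ is within $C\|[\LL u]\|_q$ of some $v$ in the kernel, and
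$$
\|[v]\|_q\le C\|1_K[v]\|_q\le C\bigl(\|1_K[u]\|_q+\|[u-v]\|_q\bigr).
$$
This gives \eqref{estimate} for this $q$. In particular, $\LL$ is $q$-coercive on sections supported away from a neighborhood of $K$. Repeated use of Lemma \ref{freezing} shows that all corner models are $q$-coercive. Translating compactly supported sections on $Z^J$ towards $H_J$ shows the same for the cylinder models. Proposition \ref{coerciveLiouville} gives ii).

Assume ii). By Proposition \ref{Liouvillecoercive}, Lemma \ref{core} applies to $\LL$ and to each $\LL_J$. Suppose iii) fails, and let $K_k$ be a compact exhaustion of $Z$. By Lemma \ref{Agmon} there are $q_k$ and $u_k$ with
$$
\|[u_k]\|_{q_k,\cell}=1,\qquad\|[\LL u_k]\|_{q_k,\cell}+\|1_{K_k}[u_k]\|_{q_k,\cell}\to0.
$$
The sets $Q_j\cap\{r\ge c\}$ have uniformly bounded measure. So Lemma \ref{core} i) gives points $z_k$ with $r(z_k)\ge c$ and $[u_k]_-(z_k)\ge c_1>0$. Since $[u_k]\to0$ locally uniformly, a subsequence of $z_k$ converges to some $z\in\Mbar\setminus\Sigma$ with $J=J(z)\ne\emptyset$.

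Translate $u_k$ by $t_J(z_k)$. On each compact subset of $Z^J$, the translates are defined for large $k$ and have bounded local norms. A subsequence converges to some $v$, locally weakly in $[\,\cdot\,]$ and locally strongly in $[\,\cdot\,]_-$. Hence $v\ne0$. The coefficients converge locally in $C^\infty$, so $\LL_Jv=0$.

The integrals $\int_{Q_j}r^\eps\,d\mu$ are uniformly bounded. H\"older's inequality and Fatou's lemma therefore give $\sup_j\int_{Q_j}r^\eps[v]\,d\mu<\infty$ on $Z^J$. By Lemma \ref{core} ii), $v$ is bounded. This contradicts ii).
\end{proof}

\begin{proposition}\label{regularity}
Let $w_\theta=w_0^{1-\theta}w_1^\theta$, and suppose that $w_\theta^{-1}\LL w_\theta$ satisfies the conditions of Theorem \ref{semiFredholm} for all $\theta\in[0,1]$. Let $q_0,q_1\in[1,\infty]$. If $u\in w_0E^{q_0}$ and $\LL u\in w_1F^{q_1}$, then $u\in w_1E^{q_1}$.
\end{proposition}

\begin{proof}
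Put $1/q_\theta=(1-\theta)/q_0+\theta/q_1$. By H\"older's inequality, $\LL u\in w_\theta F^{q_\theta}$ for all $\theta$. Fix $\theta_0$, and take $\delta$ from Lemma \ref{Agmon} for $w_{\theta_0}^{-1}\LL w_{\theta_0}$. It does not depend on $q$.

By bounded geometry, there is a $C$ such that $e^{-Cd}\in L^1(\mu)$ and the unit ball about $z$ has measure at least $C^{-1}e^{-Cd(z)}$. With H\"older's inequality and \eqref{local}, this gives
$$
E^{\tilde q}\subset e^{C|1/q-1/\tilde q|\,d}E^q\qquad\text{for all }q,\tilde q.
$$
Also, $\log(w_1/w_0)$ is Lipschitz. Hence $\theta_0$ has a neighborhood $U$ such that, for $\theta,\theta'\in U$, the function $\phi=\log(w_{\theta_0}/w_\theta)$ is $\delta$-Lipschitz and $w_{\theta'}E^{q_{\theta'}}\subset e^{\delta d}w_{\theta_0}E^{q_\theta}$.

Apply Lemma \ref{Agmon} to $u/w_{\theta_0}$. It shows that if $u\in w_\theta E^{q_\theta}$ for one $\theta\in U$, then this holds for all $\theta\in U$. The assertion follows since $[0,1]$ is connected.
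\end{proof}

\begin{corollary}\label{Fredholm}
$\A:E^q\to F^q$ is Fredholm for one $q\in[1,\infty]$ if and only if it is Fredholm for all $q$. This happens if and only if all corner and cylinder models of $\A$ and $\A'$ have the Liouville property. In that case the kernels of $\A$ and $\A'$ do not depend on $q$, and the range of $\A$ is the annihilator of $\ker\A'$.
\end{corollary}

\begin{proof}
One of $\A$ on $E^q$ and $\A'$ on $E^{q'}$ is the Banach adjoint of the other. By the closed range theorem, $\A$ is Fredholm if and only if both have finite dimensional kernel and closed range, and then its range is as stated. Now use Theorem \ref{semiFredholm}, and Proposition \ref{regularity} with $w_0=w_1=1$.
\end{proof}

\subsection{The conormal symbols}\label{sub-conormal}

Write $N_J(\tau)=N_J(\A)(\tau)$. Its transpose is $N_J(\A')(-\tau)$. Let $U(t_J)$ be a smooth family of sections over $Z_J$. Computing Sobolev norms in product charts, and using the Sobolev embedding in $t_J$, we get
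\begin{equation}\label{tensor}
[U](t_J,z)\le C\sum_{|\alpha|\le M}\int_{|t'-t_J|\le C}[\partial^\alpha U(t')]^*(z)\,dt'
\end{equation}
for a fixed $M$. In particular, $e^{it_J\cdot\tau}v$ is bounded if $v$ is, and $\mathscr S(\R^J;E^1(Z_J))\subset E^1(Z^J)$.

\begin{proposition}\label{conormal}
Suppose that the corner models of $\A$ and $\A'$ have the Liouville property. The following are equivalent.
\begin{enumerate}[i)]
\item All cylinder models of $\A$ and $\A'$ have the Liouville property.
\item All $N_J(\tau)$ have the Liouville property.
\item All $N_J(\tau):E^q\to F^q$ are invertible, for every $q$.
\item $N_{\{j\}}(\tau):E^2\to F^2$ is invertible for all $j\in\SI$ and $\tau\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
That i) implies ii) follows from \eqref{tensor}, and iii) clearly implies iv).

Assume iv), and apply Corollary \ref{Fredholm} on $H_j$. It shows that $N_{\{j\}}(\tau)$ and its cylinder models have the Liouville property. For $j\in J$ and $J'=J\setminus\{j\}\ne\emptyset$, a bounded null solution $v$ of $N_J(\tau)$ gives a bounded null solution $e^{it_{J'}\cdot\tau_{J'}}v$ of a cylinder model of $N_{\{j\}}(\tau_j)$. Hence ii) holds.

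Assume ii). We prove i) and iii) by descending induction on $J$. So fix $J$ and suppose they hold for all larger sets.

\emph{The conormal symbols are Fredholm.} The corner models of $N_J(\tau)$ are restrictions of corner models of $\A$ to sections independent of $t_J$, because $r\tau\to0$ at the corners. The same is true of the transposes. Bounded null solutions remain bounded when they are extended as constants in $t_J$. So these models have the Liouville property. The cylinder models of $N_J(\tau)$ and of its transpose have it by \eqref{tensor} and the induction hypothesis. By Corollary \ref{Fredholm} on $H_J$, $N_J(\tau)$ is Fredholm for all $\tau$ and $q$, and its kernel and the kernel of its transpose consist of bounded sections.

\emph{They are invertible.} Let $u=e^{\pm it_J\cdot\tau}v$ be a bounded null solution of $\A_J$ or $\A_J'$. By \eqref{tangential}, $|\tau|\,r[u]_-\le C[u]^*$. Lemma \ref{core} i) with $q=\infty$ then gives
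$$
\|[u]\|_\infty\le C|\tau|^{-1}\|[u]\|_\infty .
$$
So $N_J(\tau)$ is invertible for large $|\tau|$, and by continuity its index is zero for all $\tau$. It is injective by ii), hence invertible. This proves iii) for $J$. By duality the transposes are invertible too.

\emph{The Liouville property.} Let $\LL$ be one of $\A,\A'$ and let $\tilde\LL$ be the other. Suppose $u$ is a bounded null solution of $\LL_J$. Take $f=\varphi(t_J)f_0$, where $\hat\varphi\in C_0^\infty(\R^J)$ and $f_0$ is smooth and compactly supported on $Z_J$. The inverse of $N_J(\tilde\LL)(\tau):E^1\to F^1$ depends smoothly on $\tau$. Therefore
$$
U=(2\pi)^{-|J|}\int e^{it_J\cdot\tau}\hat\varphi(\tau)\,N_J(\tilde\LL)(\tau)^{-1}f_0\,d\tau
$$
lies in $\mathscr S(\R^J;E^1(Z_J))\subset E^1(Z^J)$ and solves $\tilde\LL_JU=f$. Thus $\langle u,f\rangle=\langle\LL_Ju,U\rangle=0$. Such $\varphi$ are dense in $\mathscr S(\R^J)$, so $u=0$. This proves i) for $J$ and completes the induction.
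\end{proof}

\end{document}
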